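\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thm-restate}
\usepackage[vlined,linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{problem}[2]{\par\medskip\noindent{\bf Problem #1} ({\sc #2}). \em}{\par\medskip}

\newcommand{\tO}{\widetilde O}
\newcommand{\OPT}{{\tt OPT}}
\newcommand{\val}{{\tt val}}
\newcommand{\rk}{{\tt rk}}
\newcommand{\indeg}{{\tt indeg}}
\newcommand{\outdeg}{{\tt outdeg}}
\newcommand{\size}{{\tt size}}
\newcommand{\calP}{{\cal P}}
\newcommand{\calB}{{\cal B}}

\title{Packing forests in graphs in maximum flow time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-{\sc forest} problem asks for $k$ edge-disjoint forests of maximum total size in an undirected multigraph with $n$ vertices and $m$ edges. We show that, with $k$ part of the input, it is equivalent up to polylogarithmic factors to maximum flow in unit-capacity directed multigraphs. The equivalence preserves both $n$ and $m$.

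(1) We give a Las Vegas reduction from $k$-{\sc forest} to maximum flow problems with $\tO(n)$ nodes and $\tO(m)$ arcs in total. As a result, $k$-{\sc forest} can be solved in $\tO(m+n^{3/2})$ expected time for every $k$, which is near-linear whenever $m\ge n^{3/2}$. The best previous bounds were $m^{1+o(1)}$ and $\tO(m+(kn)^{3/2})$. For partitioning a graph into the minimum number of forests, the reduction is deterministic.

(2) Conversely, a maximum flow can be read off from one instance of $k$-{\sc forest} with $O(n)$ vertices and $O(m\log n)$ edges. Hence neither problem can be improved by more than a polylogarithmic factor without improving the other.
\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is an undirected graph with $n$ vertices and $m$ edges. It may have parallel edges, but it has no loops and no isolated vertices. We are also given an integer $k\ge1$. The notation $\tO(\cdot)$ hides powers of $\log m$. A {\em network} is a directed multigraph with a source and a sink in which every arc has capacity one. An arc of integer capacity $c$ is shorthand for $c$ parallel arcs, and is counted as such. We speak of vertices and edges in graphs, and of nodes and arcs in networks.

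Packing forests has recently been brought down to $m^{1+o(1)}$ time with the help of minimum-cost flows on large auxiliary networks. Two questions remain: (i) whether the running time can be made near-linear, and (ii) whether the problem is any harder than a plain maximum flow on a graph of the same dimensions. We answer (ii) in the negative, up to polylogarithmic factors. This answers (i) positively for all graphs with $m\ge n^{3/2}$.

We start from the special case in which every edge must be used.

\begin{problem}{A}{Forest Decomposition}
Given $(G,k)$, partition $E$ into $k$ forests, or report that this is impossible.
\end{problem}

\begin{restatable}{theorem}{thmA}\label{th:A}
Problem~A can be solved deterministically by maximum flow computations in networks with $\tO(n)$ nodes and $\tO(m)$ arcs in total, plus $\tO(m)$ additional time.
\end{restatable}

The next two subsections state our main theorem, which uses Theorem~\ref{th:A} as a subroutine, and its converse.

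\subsection{\texorpdfstring{$k$}{k}-{\sc forest} problem}

\begin{problem}{B}{$k$-forest}
Given $(G,k)$, find $k$ edge-disjoint forests in $G$ whose union has as many edges as possible.
\end{problem}

Table~\ref{table:lit} summarizes earlier work. Algorithms based on matroid union \cite{GW,BMNT,Quanrud} reached $\tO(m+(kn)^{3/2})$. Arkhipov and Kolmogorov \cite{AK} obtained an almost-linear bound for fixed $k$ by making $O(k\log n)$ maximum flow computations, each with $O(m)$ nodes. Zhou \cite{Zhou} handled edge costs, again with a polynomial dependence on $k$.

That dependence was removed very recently. Fleischmann, Saranurak, Wang and Zhou \cite{FSWZ} solve Problem~B by a randomized algorithm in $m^{1+o(1)}$ time. They also report concurrent work of Terao with the same bound, and an almost-linear reduction from Problem~B to Problem~A by Arkhipov and Kolmogorov. Gholami et al.\ \cite{GHJ} solve Problem~A deterministically in $m^{1+o(1)}$ time, improving on \cite{GHJdense}. Chandrasekaran and Sagar \cite{CS} compute the optimal value, but not the forests, by a randomized reduction to maximum flow.

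The algorithms of \cite{FSWZ,GHJ} call a minimum-cost flow solver on networks with many nodes. In \cite{GHJ} there is a node for every edge. In \cite{FSWZ} the recursion produces $\Theta(k)$ flow problems, each built on a spanning subgraph. They therefore gain nothing from flow algorithms that are near-linear on dense networks. We avoid both the costs and the extra nodes.

\begin{restatable}{theorem}{thmB}\label{th:B}
There is a Las Vegas algorithm for Problem~B that makes maximum flow computations in networks with $\tO(n)$ nodes and $\tO(m)$ arcs in total, and spends $\tO(m)$ additional time. These bounds hold for each attempt, and each attempt succeeds with probability at least $1/2$.
\end{restatable}

Van den Brand et al.\ \cite{BLL} compute a maximum flow with polynomially bounded integer capacities in $\tO(m+n^{3/2})$ time, with high probability. Maximality of a flow can be checked in linear time, so their algorithm can be made Las Vegas. Since $\sum_i n_i^{3/2}\le(\sum_i n_i)^{3/2}$, we obtain the following.

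\begin{corollary}\label{cor:time}
For every $k$, Problems~A and~B can be solved in $\tO(m+n^{3/2})$ expected time.
\end{corollary}

This is optimal up to logarithmic factors when $m\ge n^{3/2}$, and it removes $k$ from the bound of \cite{BMNT,Quanrud}. On sparser graphs, using the flow algorithm of \cite{BCK} instead recovers the bound $m^{1+o(1)}$.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|c@{\hspace{4pt}}l|}
\hline
paper & & complexity\\ \hline
Gabow--Westermann \cite{GW} & & $\tO(\min\{k^{3/2}nm^{1/2},\,k^{1/2}m^{3/2},\,kn^2,\,m^2/k\})$\\
Blikstad et al.\ \cite{BMNT}, Quanrud \cite{Quanrud} & & $\tO(m+(kn)^{3/2})$\\
Arkhipov--Kolmogorov \cite{AK} & & $O(k^3\min\{kn,m\}\log^2n+km^{1+o(1)})$\\
Zhou \cite{Zhou} & & $\tO(km^{1+o(1)}+k^5n)$\\
Gholami et al.\ \cite{GHJ} & $\dag$ & $m^{1+o(1)}$\\
Fleischmann et al.\ \cite{FSWZ} & & $m^{1+o(1)}$\\
{\bf this work} & & $\min\{\tO(m+n^{3/2}),\,m^{1+o(1)}\}$\\ \hline
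\end{tabular}
\caption{Algorithms for $k$-{\sc forest}. The entry marked $\dag$ solves Problem~A only. The last two entries are randomized.}
\label{table:lit}
\end{table}

\paragraph{Applications}
Binary search over $k$ in Theorem~\ref{th:A} gives the arboricity together with an optimal partition into forests. Binary search in Theorem~\ref{th:B} gives a largest family of edge-disjoint spanning trees. If the edges have real costs, the algorithm of Theorem~\ref{th:B} returns, with high probability, a cheapest solution among those of maximum size. All three problems are thus solved in $\tO(m+n^{3/2})$ expected time.

\subsection{Maximum flow problem}

\begin{problem}{C}{Unit-Capacity Maximum Flow}
Given a network with $n$ nodes and $m$ arcs, find an integral maximum flow.
\end{problem}

The flow computations in Theorem~\ref{th:B} cannot be avoided.

\begin{restatable}{theorem}{thmC}\label{th:C}
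Problem~C reduces deterministically, in $O(m\log n)$ time, to one instance of Problem~B with $O(n)$ vertices and $O(m\log n)$ edges.
\end{restatable}

\begin{corollary}
Let $c\ge1$. Problem~B has a Las Vegas algorithm with expected time $\tO(m+n^c)$ if and only if Problem~C has one.
\end{corollary}

We do not obtain $\tO(m)$ time on sparse graphs. By the case $c=1$, that question is now exactly the open question of solving Problem~C in near-linear time. We also leave open whether the reduction in Theorem~\ref{th:B} can be made deterministic.

\section{High-level overviews}

For $S\subseteq V$, let $e(S)$ be the number of edges inside $S$, that is, with both ends in $S$. For $A\subseteq E$, let $\rk(A)$ be the size of a largest forest in $A$. For a partition $\calP$ of $V$, the graph $G/\calP$ is obtained by contracting each part and deleting loops. Its edges are identified with the edges of $G$ that {\em cross} $\calP$. We write $G/X$ when only one set $X$ is contracted.

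A {\em coloring} assigns a color from $[k]$ to every edge so that each color forms a forest. A {\em partial coloring} does this for a subset of the edges. A graph or edge set is {\em sparse} if it has at most $k(|S|-1)$ edges inside every nonempty $S$. Let $\OPT(G)$ be the optimal value of Problem~B. We use three standard facts (see \cite{Schrijver} for the first).

\begin{itemize}
\item[(F1)] An edge set has a coloring if and only if it is sparse. The sparse sets are the independent sets of a matroid, and
\[
\OPT(G)=\min_{A\subseteq E}\bigl(k\,\rk(A)+|E-A|\bigr)=\min_{\calP}\val(\calP),
\]
where $\val(\calP)=k(n-|\calP|)+|E(G/\calP)|$. A minimizing partition is called {\em optimal}.
\item[(F2)] A partial coloring of $G/\calP$ and partial colorings inside the parts together form a partial coloring of $G$. Conversely, suppose a partial coloring has $k(|S|-1)$ edges inside each part $S$. Then every color spans every part, so the colored crossing edges form a partial coloring of $G/\calP$.
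\item[(F3)] If a vertex $v$ has degree at most $k$, any partial coloring of $G-v$ can be extended by giving the edges at $v$ distinct colors.
\end{itemize}
By (F3), we may repeatedly delete vertices of degree at most $k$ and restore them at the end, in linear time. For Problems~A and~B we therefore assume
\begin{equation}\label{eq:kn}
kn\le 2m.
\end{equation}
It then suffices to prove bounds of the form $\tO(m+kn)$. Logarithms hidden by $\tO(\cdot)$ always refer to the original input.

\subsection{Overview of Problem A: {\sc Forest Decomposition}}

The outer structure of the algorithm is that of Gholami et al.\ \cite{GHJ}. It keeps a coloring of $G-D$ and shrinks $D$ over $O(\log n)$ rounds. The basic step attaches new vertices to a colored graph. In \cite{GHJ} this step is a minimum-cost flow with a node for each edge and for each incident vertex--color pair. The costs are there to keep the new color classes acyclic.

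We take the colors out of the flow problem. A plain maximum flow on the vertex set decides only how to orient the edges. We then show that {\em any} orientation with indegrees at most $k$ can be matched by a recoloring in which no vertex has two entering edges of the same color, and that this takes near-linear time and no flows. The new edges simply take the colors that are missing at their heads. The recoloring is derived from the tree exchange theorem of \cite{FSWZ}. That theorem concerns spanning trees with a fixed root, whereas our roots move, so we embed the old and the new roots in one larger graph.

\subsection{Overview of Problem B: \texorpdfstring{$k$}{k}-{\sc forest}}

Given Theorem~\ref{th:A}, it remains to select a maximum sparse set of edges. Divide and conquer on the edge list reduces this to finding optimal partitions, in such a way that neither vertices nor edges multiply.

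To find an optimal partition we use the iterative sampling of guide trees introduced by Fleischmann, Li, Saranurak and Wang \cite{FLSW} and carried over to undirected trees in \cite{FSWZ}. A spanning tree defines a flow problem, and the flow is rounded to a new random tree. Eventually the tree spans every part of an optimal partition, and a minimum cut reveals such a partition. Our version needs no costs and has $O(n\log n)$ nodes.

\subsection{Overview of Problem C: {\sc Unit-Capacity Maximum Flow}}

Sending flow along an arc can be viewed as reversing it, so Problem~C is an orientation problem. If all vertices but one have degree at most $k$, then orientability and sparsity coincide. Replacing high-degree nodes by hypercubes makes $k=O((m/n)\log n)$ sufficient, which keeps the instance small.

\section{Algorithm for Problem A}

\subsection{Turning forests into branchings}

Colorings of directed graphs ignore directions. A {\em branching} is a forest in which every vertex has indegree at most one. We rely on the following result.

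\begin{theorem}[{\cite[Theorem 1.5]{FSWZ}}]\label{th:exchange}
Consider a directed multigraph on $p$ vertices in which a root $r$ has indegree $0$ and every other vertex has indegree $k$. Given a partition of its edges into $k$ spanning trees, with directions ignored, one can deterministically compute a partition into $k$ spanning arborescences rooted at $r$ in $O(kp\log^2p)$ time.
\end{theorem}

\begin{lemma}\label{lem:branch}
Let $H$ be a directed multigraph on $p$ vertices with all indegrees at most $k$. Given a coloring of $H$, one can partition its edges into $k$ branchings in $\tO(kp)$ time.
\end{lemma}

\begin{proof}
There is nothing to do for $k=1$, so let $k\ge2$. For each color $j$, pick a vertex $u$ in every component of color $j$, isolated vertices included, and record the pair $(u,j)$. The number of pairs is
\[
h=kp-|E(H)|=\sum_{v\in V(H)}(k-\indeg(v)).
\]
Create a root $r$ and vertices $w_1,\dots,w_{3p}$. Sort the pairs by color and deal them cyclically to the $w_i$. Each color has at most $p$ pairs, so the $a_i$ pairs received by $w_i$ have distinct colors. Moreover $a_i\le\lceil k/3\rceil\le k/2$. Add the following directed edges:
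\begin{enumerate}
\item an edge $(u,w_i)$ for each pair $(u,j)$ received by $w_i$;
\item $k-a_i$ edges $(r,w_i)$ for each $i$;
\item $h$ edges from the vertices $w_i$ to $H$, such that $a_i$ of them leave $w_i$ and $k-\indeg(v)$ of them enter $v$.
\end{enumerate}
Now $r$ has indegree $0$ and all other vertices have indegree $k$.

We extend the coloring. For each pair $(u,j)$ of $w_i$, give color $j$ to $(u,w_i)$ and to one edge $(r,w_i)$. This leaves $(k-2a_i)+a_i=k-a_i$ uncolored edges at $w_i$. Give them the $k-a_i$ colors not yet present at $w_i$, one each.

In color $j$, each old component is joined to $r$ by a path of length two through its own vertex $w_i$, and all other $w_i$ are leaves. Hence every color is a spanning tree. Apply Theorem~\ref{th:exchange} and restrict the arborescences to $H$.
\end{proof}

\subsection{Procedure {\tt Star}}

The next lemma replaces the minimum-cost flow step of \cite[Theorem 3]{GHJ}.

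\begin{lemma}\label{lem:star}
Let $H$ be a graph with $p$ vertices and $q$ edges, let $U\subseteq V(H)$ be nonempty, and suppose a coloring of $H-U$ is given. There is a procedure ${\tt Star}(H,U)$ that returns a set $X\supseteq U$ and a partial coloring of $H$ such that:
\begin{itemize}
\item[(a)] exactly $k(|X|-|U|)$ edges inside $X$ are colored;
\item[(b)] all edges not inside $X$ are colored, and they form a coloring of $H/X$.
\end{itemize}
It uses one network with $O(p)$ nodes and $O(q+kp)$ arcs, and $\tO(q+kp)$ additional time.
\end{lemma}

\begin{proof}
Root each tree of the given coloring and direct its edges away from the root. Then all indegrees are at most $k$. Build a network on $V(H)-U$, a source and a sink, with the following arcs:
\begin{enumerate}
\item an arc from the source to $v$ for each edge between $U$ and $v$;
\item an arc from $v$ to $u$ for each directed edge $(u,v)$ of $H-U$;
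\item an arc of capacity $k-\indeg(v)$ from $v$ to the sink.
\end{enumerate}
Compute an integral maximum flow. Reverse every edge of $H-U$ whose arc carries flow. {\em Accept} every edge at $U$ whose arc carries flow, and direct it away from $U$. By flow conservation, the new indegree of $v$, accepted edges included, equals its old indegree plus the flow from $v$ to the sink. So it is at most $k$.

Apply Lemma~\ref{lem:branch} to $H-U$ with the new directions. Then give the accepted edges entering each $v$ distinct colors that appear on no other edge entering $v$. In each color, indegrees are at most one, no edge enters $U$, and there is no directed cycle. When indegrees are at most one, every cycle is directed. Hence each color is a forest.

Let $Y$ be the set of vertices reachable from the source in the residual network, and let $X=U\cup Y$. An uncolored edge either lies inside $U$, or joins $U$ to a vertex with an unsaturated source arc. In both cases it lies inside $X$.

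Let $v\in Y$. Its sink arc is saturated, so its new indegree is $k$. Each edge $(u,v)$ of $H-U$, in its new direction, corresponds to a residual arc from $v$ to $u$, and so $u\in Y$. Thus all colored edges with head in $X$ have tail in $X$, and there are $k|Y|$ of them. This proves (a).

The other colored edges have their heads outside $X$. After contracting $X$, each color still has indegrees at most one and no directed cycle. This proves (b).
\end{proof}

\subsection{Procedure {\tt Add}}

The rest of this section follows the scheme of \cite{GHJ}. We give full proofs, since the subroutine is different and we need to count nodes. For an integer $t\ge1$, call $S\subseteq V$ {\em $t$-dense} if $e(S)>k(1-1/t)|S|$.

Algorithm~\ref{alg:add} receives a coloring of $H-U$. It returns a partition $\calB$ of $V(H)$ and a partial coloring of $H$. A return at line~\ref{line:merge} is called a {\em merge}, and the merge is {\em lossy} if $|U|\ge2$.

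\begin{algorithm}[ht]
\DontPrintSemicolon
{\bf if} $U=\varnothing$ {\bf then return} the partition into singletons and the given coloring\;
$(X,c)\gets{\tt Star}(H,U)$\;
{\bf if} $|U|=1$ or $|X|>t|U|$ {\bf then return} the partition into $X$ and singletons, and $c$\label{line:merge}\;
split $U$ into $U_1,U_2$ with sizes differing by at most one\;
$(\calB_1,c_1)\gets{\tt Add}(H[X]-U_2,\,U_1,\,t)$, using the given coloring on $H[X]-U$\;
$(\calB_2,c_2)\gets{\tt Add}(H[X]/\calB_1,\,U_2,\,t)$, using $c_1$ on the edges crossing $\calB_1$\label{line:second}\;
$\calB\gets$ the parts of $\calB_2$, expanded to subsets of $X$, and singletons outside $X$\;
\Return $\calB$ and the partial coloring that follows $c_1$ inside the parts of $\calB_1$, $c_2$ on the other edges inside $X$, and $c$ elsewhere\;
\caption{${\tt Add}(H,U,t)$. At line~\ref{line:second}, the vertices of $U_2$ stay uncontracted.}
\label{alg:add}
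\end{algorithm}

\begin{lemma}\label{lem:add}
Given a coloring of $G-D$, the call ${\tt Add}(G,D,t)$ uses networks with $\tO(n+t|D|)$ nodes in total. The total number of arcs and the additional time are $\tO(m+k(n+t|D|))$. If $G$ is sparse, at most $kn/t$ edges remain uncolored. If in addition $t\ge n$ or $G$ has no $t$-dense set, all edges are colored.
\end{lemma}

\begin{proof}
We claim that every call returns a valid partial coloring with two properties:
\begin{itemize}
\item[(i)] the edges crossing $\calB$ are all colored and form a coloring of $H/\calB$;
\item[(ii)] each $B\in\calB$ contains at least $k(1-1/t)(|B|-1)$ colored edges, and exactly $k(|B|-1)$ if no lossy merge occurred during the call.
\end{itemize}
For a merge this follows from Lemma~\ref{lem:star}, because $|X|>t|U|$ gives $|X|-|U|>(1-1/t)|X|$. In the recursive case, (i) for the first call supplies the coloring needed at line~\ref{line:second}. Validity and (i) then follow from (F2). For (ii), a part $B$ that consists of vertices $B_1,\dots,B_s$ of $H[X]/\calB_1$ satisfies $|B|-1=(s-1)+\sum_i(|B_i|-1)$, so the bounds of the two calls add up.

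If $G$ is sparse, then by (i) and (ii) at most $\sum_B k(|B|-1)/t\le kn/t$ edges are uncolored, and none are if no merge is lossy. For $t\ge n$ no merge can be lossy.

Suppose there is a lossy merge, and consider the first one, with sets $U\subseteq X$. Each vertex of the current graph $H$ stands for a set $B\subseteq V$ formed by earlier merges, and so $e(B)\ge k(|B|-1)$. Let $R$ be the union of these sets over $X$. By Lemma~\ref{lem:star}(a),
\[
e(R)\ge k(|R|-|X|)+k(|X|-|U|)=k(|R|-|U|)>k(1-1/t)|R|,
\]
where we used $|U|<|X|/t\le|R|/t$. Thus $G$ has a $t$-dense set.

It remains to bound the cost. The recursion has depth $O(\log n)$. The sets $U$ at one depth are disjoint subsets of $D$ and consist of uncontracted vertices. A call whose parent has set $U'$ works on $p\le t|U'|$ vertices. Its graph has at most $kp$ edges in $H-U$, and its other edges are incident with $U$. So each depth below the top has at most $2t|D|$ vertices and $2kt|D|+2m$ edges in total. Apart from {\tt Star} and the recursive calls, each call takes time linear in the size of its graph. Lemma~\ref{lem:star} now gives the bounds.
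\end{proof}

\subsection{Hitting all dense sets}

The following lemma is \cite[Theorem 5]{GHJ}, and the proof follows the outline given there.

\begin{lemma}\label{lem:hit}
Given $t\ge1$ and a partial coloring of $G$ with $u$ uncolored edges, one can find in $O(m+kn)$ time a set of $O((n/t+u/k)\log(2k))$ vertices that meets every $t$-dense set.
\end{lemma}

\begin{proof}
Let $F_j$ be the forest of color $j$ on $V$. Root its trees and direct edges from parent to child. Let $\size_j(v)$ count the descendants of $v$, including $v$. Let $a(v)$ count the uncolored edges at $v$. Define nonnegative integers
\[
b_j(v)=\Bigl\lfloor\frac{3\,\size_j(v)}t\Bigr\rfloor-\sum_{x\text{ child of }v\text{ in }F_j}\Bigl\lfloor\frac{3\,\size_j(x)}t\Bigr\rfloor,
\qquad b(v)=2a(v)+\sum_jb_j(v).
\]
Sums over sets are written $b(S)$, and so on. By telescoping, $b(V)\le3kn/t+4u$, and $b_j(K)\ge3|K|/t-1$ for every set $K$ that is connected in $F_j$.

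Fix a $t$-dense set $S$ containing $u_S$ uncolored edges. Let $c_j$ be the number of components of $F_j[S]$, and let $c=\sum_jc_j$. Then $c=k|S|-e(S)+u_S<k|S|/t+u_S$, and therefore
\begin{equation}\label{eq:b}
b(S)\ge4u_S+3k|S|/t-c>2c.
\end{equation}

{\em Pruning.} We delete some edges from the forests. Let $w(v)=b(v)+\outdeg(v)-\indeg(v)$, where degrees count the surviving colored edges. While some $v$ has $w(v)<0$, there is a color in which $v$ has a parent but no child. Delete that parent edge. At the end $w\ge0$ and $w(V)=b(V)$. The integer $w(v)$ increases only while it is negative. So a vertex that loses its parent edge in color $j$ ends with weight zero, and it is isolated in the pruned forest $F'_j$.

{\em Intervals.} Let $\Lambda_j$ list the vertices of positive weight in a preorder of $F'_j$. Let $o_j$ be the number of edges of $F'_j$ leaving $S$. If a component of $F'_j[S]$ contains a vertex of positive weight, then its top vertex has not lost a parent edge in color $j$. That vertex is therefore also the top of a component of $F_j[S]$. Hence there are at most $c_j$ such components. A component with $o$ leaving edges occupies at most $o+1$ intervals of the preorder. So $S$ occupies at most $c_j+o_j$ intervals of $\Lambda_j$.

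At most $c$ colored edges enter $S$. By \eqref{eq:b},
\[
w(S)\ge b(S)+\sum_jo_j-c>\sum_j(c_j+o_j).
\]
Thus $w(S)>k(c_j+o_j)$ for some $j$, and $S$ contains an interval of $\Lambda_j$ of weight more than $k$.

{\em Hitting.} Output all vertices with $w(v)\ge k/4$, and remove them from the lists. There are at most $4w(V)/k$ of them. Cut each remaining list greedily into groups of weight in $[k/4,k/2)$, plus a final piece of weight less than $k/4$. If $S$ contains no vertex output so far, its heavy interval meets at least three consecutive pieces, and so $S$ contains a whole group.

It therefore suffices to hit all groups. The vector $4w/k$ is a fractional hitting set, and each vertex lies in at most $k$ groups. By \cite{Lovasz}, the greedy algorithm finds a hitting set of size at most $(1+\ln k)\,4w(V)/k$.

For the running time, keep for each vertex the list of colors in which it is a leaf with a parent, and run the greedy algorithm with a bucket queue. All steps then take $O(m+kn)$ time.
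\end{proof}

\subsection{Main algorithm for Problem A}

\begin{algorithm}[ht]
\DontPrintSemicolon
$D\gets V$; \ $c\gets$ the empty coloring of $G-D$\;
\For{$t=1,2,4,\dots$}{
run ${\tt Add}(G,D,t)$ from $c$, obtaining a partial coloring $c'$ with $u$ uncolored edges\;
{\bf if} $u=0$ {\bf then return} $c'$\;
{\bf if} $u>kn/t$ or $t\ge n$ {\bf then return} ``impossible''\;
$D'\gets$ the set given by Lemma~\ref{lem:hit} for $c'$ and $t$\;
run ${\tt Add}(G-D',\,D-D',\,t)$ from the restriction of $c$, and let $c$ be the result\;
{\bf if} some edge of $G-D'$ is uncolored {\bf then return} ``impossible''\;
$D\gets D'$\;
}
\caption{${\tt Decompose}(G,k)$.}
\label{alg:decompose}
\end{algorithm}

\thmA*

\begin{proof}
We use Algorithm~\ref{alg:decompose}. At the start of each round, $c$ is a coloring of $G-D$, and $t|D|=O(n\log(2k))$. This holds initially. It is preserved by Lemma~\ref{lem:hit}, because $u\le kn/t$ whenever that lemma is applied.

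If $G$ is sparse, then so is $G-D'$, which moreover has no $t$-dense set. By Lemma~\ref{lem:add}, the algorithm then never answers ``impossible''. Any coloring it returns is valid, so the output is always correct.

There are $O(\log n)$ rounds. By Lemma~\ref{lem:add}, each uses $\tO(n)$ nodes and $\tO(m+kn)$ arcs and time, whether or not $G$ is sparse. The theorem follows from \eqref{eq:kn}.
\end{proof}

\section{Algorithm for Problem B}

We first show how to find an optimal partition. In Sections~\ref{sec:guide} and~\ref{sec:sampling}, $G$ is a connected graph with $n\ge2$, and \eqref{eq:kn} is not assumed.

\subsection{The guide network}\label{sec:guide}

Let $T$ be a spanning tree of $G$. Its centroid decomposition is a family of vertex sets, called {\em pieces}. The only piece of level $1$ is $V$. Each piece $C$ has a {\em center} $z_C$ such that every component of $T[C]-z_C$ has at most $|C|/2$ vertices. These components are the {\em branches} of $C$, and they are pieces of the next level. There are at most $L=\lfloor\log_2n\rfloor+1$ levels, and pieces of the same level are disjoint.

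For $v\in C-z_C$, let $f_C(v)$ be the first edge on the tree path from $v$ to $z_C$, and let $p_C(v)$ be its other end. For $e\in E-T$, let $C_e$ be the smallest piece containing both ends of $e$. Either one end of $e$ is the center of $C_e$, or the two ends lie in different branches.

\begin{definition}
The guide network $N_T$ has a source, a sink, and a node for every edge of $G$. For every piece $C$ and every $v\in C-z_C$ it has a {\em relay} $(C,v)$, which is an arc of capacity $k$ from an entry node to an exit node. The other arcs are:
\begin{enumerate}
\item an arc of capacity $1$ from the source to each $e\in E-T$;
\item an arc of capacity $k-1$ from each $f\in T$ to the sink;
\item an uncapacitated arc from $e\in E-T$ to the entry of $(C_e,v)$, for each end $v\ne z_{C_e}$ of $e$;
\item uncapacitated arcs from the exit of $(C,v)$ to $f_C(v)$ and, if $p_C(v)\ne z_C$, to the entry of $(C,p_C(v))$.
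\end{enumerate}
\end{definition}

The network $N_T$ has too many nodes to be passed to the flow algorithm, but the nodes of non-tree edges can be eliminated.

\begin{lemma}\label{lem:small}
An integral maximum flow in $N_T$ can be found from one maximum flow in a network with $O(n\log n)$ nodes and $O(m+kn\log n)$ arcs, in $\tO(m+kn)$ additional time.
\end{lemma}

\begin{proof}
Give the arcs of type 4 capacity $k$, which changes nothing. Give each relay a new node, its {\em port}, with an arc of capacity $k$ to its entry. Delete the node of each $e=uv\in E-T$, where the ends are named so that $u\ne z_{C_e}$. In its place add a unit arc from the source to the port of $(C_e,u)$. If $v\ne z_{C_e}$, also add a unit arc from that port to the port of $(C_e,v)$. Every flow in $N_T$ gives a flow of the same value in the new network.

Conversely, take an integral flow in the new network. Assign $e$ to the port of $(C_e,v)$ if its second arc exists and carries flow, and to the port of $(C_e,u)$ otherwise. The number of edges assigned to a port equals the number of its source arcs, plus its inflow from other ports, minus its outflow to other ports. By conservation, this is at least the flow from the port to its relay. Route that flow through as many of the assigned edges. This gives a flow of the same value in $N_T$.
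\end{proof}

Let $g$ be an integral maximum flow in $N_T$, of value $|g|$. Counting edges shows that for every $A\subseteq E$,
\begin{equation}\label{eq:count}
|E-(T\cup A)|+(k-1)|A\cap T|=|E-A|+k|A\cap T|-(n-1).
\end{equation}

\begin{lemma}\label{lem:cut}
From $g$ one can compute in $\tO(m)$ time a partition $\calP$ of $V$ into connected parts with
\[
\OPT(G)\le\val(\calP)\le n-1+|g|.
\]
\end{lemma}

\begin{proof}
Consider the nodes reachable from the source in the residual network of $N_T$. Let $A$ be the set of reachable edges of $G$. Let $Z$ be the set of relays whose entry is reachable and whose exit is not. Since $|g|$ is the capacity of this cut, \eqref{eq:count} gives
\[
n-1+|g|=|E-A|+k\bigl(|A\cap T|+|Z|\bigr).
\]
Let $e\in A-T$ and $C=C_e$. From either end of $e$, walk in $T$ towards $z_C$. Stop at $z_C$, or at the first vertex $v$ with $(C,v)\in Z$. No uncapacitated arc leaves the reachable set, so all traversed edges lie in $A\cap T$.

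Hence $A$ is spanned by $A\cap T$ together with one virtual edge $vz_C$ for each $(C,v)\in Z$. This shows $\rk(A)\le|A\cap T|+|Z|$. Let $\calP$ consist of the components of $(V,A)$. Then $\val(\calP)\le k\,\rk(A)+|E-A|\le n-1+|g|$. The other inequality is (F1).
\end{proof}

\subsection{Procedure {\tt Partition}}\label{sec:sampling}

Define $d\in\mathbb Z^E$ from the flow $g$ as follows. For $e\notin T$, let $d_e$ be the flow on its source arc. For $f\in T$, let $d_f$ be minus the flow on its sink arc. Write $\chi_T$ for the indicator vector of $T$.

\begin{lemma}\label{lem:sample}
In $\tO(m+kn)$ time one can sample a spanning tree $T'$ with
\[
\mathbb E[\chi_{T'}]=\chi_T+\frac{d}{4kL}.
\]
\end{lemma}

\begin{proof}
The network is acyclic, so $g$ decomposes into unit paths. They have total length $O(m+kn\log n)$. Each path visits an edge $e=uv\notin T$, then relays $(C,v_1),\dots,(C,v_s)$ with $C=C_e$, $v_1=u$ and $v_{i+1}=p_C(v_i)$, and then the edge $f=f_C(v_s)$. Call $(C,v_s)$ its {\em top}. The vector $d$ is the sum of $\chi_{\{e\}}-\chi_{\{f\}}$ over all paths.

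Label the paths with numbers from $[k]$ so that paths sharing a relay get different labels. To do so, process them by increasing distance of their tops from the center. An earlier path that meets the current one passes through the top of the current one, and there are at most $k-1$ such paths. So a label is always free. It can be found with a table of used labels and one advancing pointer per relay.

Choose a level from $[L]$ and a label from $[k]$ uniformly at random. In each piece of that level, toss a fair coin for the center and for each branch. {\em Apply} a path if it has the chosen level and label, the branch of $u$ shows heads, and the branch or center containing $v$ shows tails. Each path is applied with probability exactly $1/(4kL)$. Obtain $T'$ from $T$ by adding $e$ and removing $f$ for every applied path.

Applied paths share no relay, so the removed edges are distinct. The added edges are distinct because source arcs have capacity one. Hence $|T'|=n-1$, and the expectation is as claimed.

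It remains to show that each piece $C$ of the chosen level stays connected. Branches showing tails are untouched and remain attached to $z_C$. For a vertex $x$ in another branch, use induction on its distance from $z_C$. If $(C,x)$ is on no applied path, then $f_C(x)\in T'$, and $x$ is joined to $p_C(x)$. Otherwise $x=v_i$ for an applied path. The edges $f_C(v_1),\dots,f_C(v_{s-1})$ survive, because applied paths are disjoint. So $x$ is connected to $u$, and through $e$ to $v$, which is the center or lies in an untouched branch.
\end{proof}

\begin{lemma}\label{lem:partition}
Let $\delta=m^{-O(1)}$. There is a procedure {\tt Partition} that, given any graph with $p$ vertices and $q$ edges, returns a partition into connected parts that is optimal with probability at least $1-\delta$. It uses networks with $\tO(p)$ nodes in total. The total number of arcs and the additional time are $\tO(q+kp)$.
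\end{lemma}

\begin{proof}
Components can be treated separately, each with error probability $\delta/p$. So it suffices to consider a connected graph $G$ with $n\ge 2$ vertices. Start from any spanning tree. Repeat $\lceil4L\ln(n/\delta)\rceil$ times: compute a maximum flow in $N_T$ by Lemma~\ref{lem:small}, and replace $T$ by the tree $T'$ of Lemma~\ref{lem:sample}. Then compute one more flow and return the partition of Lemma~\ref{lem:cut}. The cost is as stated.

Fix $A^*\subseteq E$ with $k\,\rk(A^*)+|E-A^*|=\OPT(G)$. Define the integers
\[
\sigma(T)=\rk(A^*)-|T\cap A^*|\in[0,n],\qquad \gamma=n-1+|g|-\OPT(G).
\]
Lemma~\ref{lem:cut} gives $\gamma\ge0$. The capacities of the source and sink arcs, together with \eqref{eq:count}, give
\[
d(A^*)\ge|g|-|E-(T\cup A^*)|-(k-1)|A^*\cap T|=k\,\sigma(T)+\gamma.
\]
By Lemma~\ref{lem:sample},
\begin{equation}\label{eq:drift}
0\le\mathbb E[\sigma(T')\mid T,g]\le\Bigl(1-\frac1{4L}\Bigr)\sigma(T)-\frac{\gamma}{4kL}.
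\end{equation}
So the final tree has $\mathbb E[\sigma(T)]\le\delta$, and $\sigma(T)=0$ with probability at least $1-\delta$. In that case \eqref{eq:drift}, applied to the last flow, forces $\gamma=0$. The partition of Lemma~\ref{lem:cut} is then optimal.
\end{proof}

\subsection{Main algorithm for Problem B}

Let $H$ be a graph whose edges are divided into a sparse set $I$ and an ordered list $W$. The {\em greedy extension} of $I$ scans $W$ and keeps each edge that preserves sparsity. By (F1), it is a maximum sparse set. Algorithm~\ref{alg:select} computes it. Isolated vertices are dropped at the start of each call.

\begin{algorithm}[ht]
\DontPrintSemicolon
{\bf if} $W=\varnothing$ {\bf then return} $I$\;
{\bf if} $|W|=1$ {\bf then return} $I\cup W$ if $\val({\tt Partition}(H))>|I|$, and $I$ otherwise\;
split $W$ into its first half $W_1$ and its second half $W_2$; \ $E_1\gets I\cup W_1$\;
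$\calP\gets{\tt Partition}((V(H),E_1))$\;
$H_1\gets$ the graph formed by the edges of $E_1$ inside the parts of $\calP$; \ $H_2\gets H/\calP$\;
$J_1\gets{\tt Select}(H_1,\;I\cap E(H_1),\;W_1\cap E(H_1))$\;
$J_2\gets{\tt Select}(H_2,\;E_1\cap E(H_2),\;W_2\cap E(H_2))$\;
\Return $J_1\cup J_2$\;
\caption{${\tt Select}(H,I,W)$.}
\label{alg:select}
\end{algorithm}

\begin{lemma}\label{lem:select}
The call ${\tt Select}(G,\varnothing,E)$ uses networks with $\tO(n)$ nodes in total, and $\tO(m+kn)$ arcs and additional time. If all partitions it computes are optimal, it returns the greedy extension of $\varnothing$.
\end{lemma}

\begin{proof}
We prove by induction on $|W|$ that each call returns the greedy extension of $I$. This is clear for $|W|\le1$.

Let $|W|\ge2$. Since $\calP$ is optimal, a maximum sparse subset of $E_1$ has $\val(\calP)$ edges. It therefore contains all crossing edges of $E_1$, and exactly $k(|S|-1)$ edges inside each part $S$. By (F2), the crossing edges of $E_1$ are sparse in $H_2$, so the second call has a valid input.

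The crossing edges lie in every basis of the matroid restricted to $E_1$. The greedy scan of $W_1$ thus keeps all of them, and they do not affect its other decisions. Inside the parts it produces $J_1$, which has $k(|S|-1)$ edges in each part $S$. By (F2), for a set $K$ disjoint from $J_1$, the set $J_1\cup K$ is sparse if and only if all edges of $K$ cross $\calP$ and $K$ is sparse in $H_2$. So the scan of $W_2$ makes the same decisions as the second call.

The cost bound does not need optimality. The graphs $H_1$ and $H_2$ have disjoint edge sets. The parts of $\calP$ are connected in $E_1$, so $\rk(E(H_1))+\rk(E(H_2))=\rk(E(H))$. A graph without isolated vertices has at most twice as many vertices as its rank. Hence each of the $O(\log m)$ depths of the recursion has at most $2n$ vertices and $m$ edges in total. Now apply Lemma~\ref{lem:partition}.
\end{proof}

\thmB*

\begin{proof}
Assume \eqref{eq:kn} and $m\ge2$. One attempt consists of three steps:
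\begin{enumerate}
\item compute $J={\tt Select}(G,\varnothing,E)$;
\item compute $\calP={\tt Partition}(G)$;
\item run ${\tt Decompose}((V,J),k)$.
\end{enumerate}
The attempt succeeds if the last step returns a coloring and $|J|=\val(\calP)$. By (F1), the coloring is then optimal.

At each depth of {\tt Select} the lists $W$ are disjoint, so an attempt makes at most $m(\lceil\log_2m\rceil+1)+1\le2m^2$ calls to {\tt Partition}. With $\delta=m^{-4}$, all of them are optimal with probability at least $1-2/m^2\ge1/2$. In that case the attempt succeeds by Lemma~\ref{lem:select}. The cost bounds follow from Lemmas~\ref{lem:partition} and~\ref{lem:select}, the proof of Theorem~\ref{th:A}, and \eqref{eq:kn}.
\end{proof}

If $E$ is sorted by cost, the greedy extension is a cheapest basis of the matroid. The edges set aside by (F3) belong to every basis. This gives the minimum-cost version mentioned in the introduction.

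\section{Reduction from Problem C}

\thmC*

\begin{proof}
Let $s$ be the source and $t$ the sink, and call the other nodes {\em inner}. We may assume that there are no isolated nodes, no loops, no arcs entering $s$ or leaving $t$, and no arcs from $s$ to $t$. Let $q=\lceil m/n\rceil=O(m/n)$.

{\em Reducing the degrees.} For an inner node with $\Delta$ incident arcs, let $h\ge0$ be least such that $q2^h\ge\Delta$. Replace the node by an $h$-dimensional hypercube with $q$ arcs in each direction along every cube edge. Attach the original arcs to the cube, at most $q$ to each cube node.

Every set $X$ of cube nodes has at least $\min\{|X|,2^h-|X|\}$ boundary edges. Suppose the original arcs carry equal amounts of flow into and out of the cube. The net amount that must leave $X$ inside the cube is then at most $q\min\{|X|,2^h-|X|\}$. By the max-flow min-cut theorem, the flow can be routed through the cube. So the maximum flow value $\varphi$ is unchanged, and flows in the new network restrict to flows in the old one.

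The new network has at most $n+4m/q\le5n$ inner nodes. Each is incident with at most
\[
k=q\bigl(2\lceil\log_2(5n)\rceil+1\bigr)
\]
arcs. From now on we work in this network. Let $\tau(v)$ be the number of arcs from $v$ to $t$, and let $\tau=\sum_v\tau(v)$.

{\em The instance.} The vertices of $G$ are the inner nodes and a new vertex $r$. Each arc between inner nodes becomes an edge. In addition, each inner node $v$ is joined to $r$ by $k-\indeg(v)+\tau(v)$ parallel edges, where $\indeg(v)$ is its indegree in the network. The graph $G$ has $O(n)$ vertices and $O(kn)=O(m\log n)$ edges.

For a set $R$ of arcs between inner nodes, orient $G$ as follows. Edges at $r$ point away from $r$, arcs in $R$ are reversed, and the other arcs keep their directions. Let $R^+$ consist of $R$ and all arcs incident with $s$ or $t$. In this orientation, an inner node $v$ has indegree
\begin{equation}\label{eq:load}
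k+\outdeg_{R^+}(v)-\indeg_{R^+}(v).
\end{equation}

{\em From flows to forests.} Take a maximum flow, and let $R$ be the arcs it uses between inner nodes. At each $v$, delete one edge $rv$ for every unused arc from $v$ to $t$. This deletes $\tau-\varphi$ edges. By \eqref{eq:load} and flow conservation, all indegrees are now at most $k$.

Since $r$ has indegree zero, a set $S$ containing $r$ spans at most $k(|S|-1)$ remaining edges. A set $S$ avoiding $r$ with $|S|\ge2$ spans at most $k|S|/2\le k(|S|-1)$ edges. So the remaining graph is sparse, and $\OPT(G)\ge|E(G)|-(\tau-\varphi)$.

{\em From forests to flows.} Take an optimal solution of Problem~B. It omits $\omega\le\tau-\varphi$ edges. Direct each tree away from a root, choosing $r$ as the root whenever the tree contains it. Direct the omitted edges as in the network, or away from $r$. This orientation arises from some set $R$, and its indegrees exceed $k$ by at most $\omega$ in total. By \eqref{eq:load},
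\[
\sum_{v\text{ inner}}\max\{0,\ \outdeg_{R^+}(v)-\indeg_{R^+}(v)\}\le\omega.
\]
Starting from each of the $\tau$ arcs entering $t$ in turn, walk backwards along previously unused arcs of $R^+$ for as long as possible. At most $\max\{0,\outdeg_{R^+}(v)-\indeg_{R^+}(v)\}$ walks end at an inner node $v$. Hence at least $\tau-\omega\ge\varphi$ walks reach $s$. They are arc-disjoint, so they form a maximum flow. All steps take time linear in the size of $G$.
\end{proof}

\end{document}
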